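\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ba}{{\bf a}}\newcommand{\bb}{{\bf b}}\newcommand{\bc}{{\bf c}}
\newcommand{\bd}{{\bf d}}\newcommand{\be}{{\bf e}}\newcommand{\bff}{{\bf f}}
\newcommand{\bg}{{\bf g}}\newcommand{\bo}{{\bf o}}\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}\newcommand{\bw}{{\bf w}}\newcommand{\bz}{{\bf z}}
\newcommand{\vol}{{\rm vol}}\newcommand{\conv}{{\rm conv}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\vspace{0.6cm}\noindent{\Large\bf #1}\par\bigskip\noindent}
\newcommand{\done}{\hfill$\Box$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\huge\bf Characterization of the Two-Dimensional}
\medskip
\centerline{\huge\bf Lattice Tiles of Arbitrary Multiplicity}

\vspace{0.8cm}
\centerline{\begin{minipage}{12.5cm}
{\bf Abstract.} Fedorov, Yang and Zong studied the convex domains which form $k$-fold lattice tilings of the plane for $k\le 6$. This paper characterizes them for every $k$. They fall into finitely many families, each parametrized by the central region of a set of an odd number of lattice points. The families are given in closed form for all $k\le 14$, and this reveals a family of six-fold octagons missing from the known list. They are also given in closed form when the number of edges is nearly as large as $k$ permits. As a consequence, for all but finitely many pairs $(m,k)$, an explicit formula decides whether some convex $2m$-gon is a $k$-fold lattice tile.
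\end{minipage}}

\sect{1. Introduction}
The convex domains which tile the plane by a lattice have been known since Fedorov \cite{fedo}: {\it they are the parallelograms and the centrally symmetric hexagons.} More generally, for a convex domain $D$ and a lattice $\Lambda$, we call $D+\Lambda$ a {\it $k$-fold lattice tiling}, and $D$ a {\it $k$-fold lattice tile}, if almost every point lies in exactly $k$ of the translates. Then $k=\vol(D)/\det\Lambda$. Since the notion is affinely invariant, we take $\Lambda=\mathbb Z^2$ throughout. Two sets are {\it equivalent} if an affine map preserving $\Lambda$ carries one to the other.

In 1994, Bolle \cite{boll} gave a test for whether a given polygon and a given lattice form a multiple tiling. Kolountzakis \cite{kolo} studied general translation sets, and Liu \cite{liu} and Yang \cite{yang} deduced from his work that a convex polygon with a multiple translative tiling also has a multiple lattice tiling. These results do not list the tiles of a prescribed multiplicity.

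Yang and Zong \cite{yz1} showed that nothing is added to Fedorov's list when $k\le4$, and they proved in \cite{yz2} that a $2m$-gon needs $k\ge m-2$. Zong \cite{zong5} settled the case $k=5$: {\it the new tiles form two one-parameter families of octagons and one two-parameter family of decagons.} The same list holds for translative tilings \cite{yz3}. Zong \cite{zong6,zong56} then treated $k=6$ by a longer case analysis. We know of no classification for any $k\ge7$. Related questions on octagons and decagons, in the language of translation surfaces, were studied by Leli\`evre and Weiss \cite{lewe}.

This paper treats all multiplicities. For a finite set $A$ of vectors we write
$$Z(A)=\sum_{\ba\in A}[\bo,\ba],\qquad\mbox{so that}\qquad \vol(Z(A))=\sum_{\{\ba,\bb\}\subseteq A}|\det(\ba,\bb)|.$$
An {\it odd set} is a non-collinear set $S\subset\Lambda$ of $2n+1$ points. Its {\it core} $C(S)$ consists of the points $\bp$ such that every closed half-plane containing $\bp$ contains at least $n$ points of $S$. It is the intersection of the convex hulls of the $(n+2)$-point subsets of $S$, so it is a convex polygon, a segment, a point or empty. We call $S$ {\it full} if $C(S)$ has interior points.

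\head{Theorem 1.} {\it If $S$ is an odd set with nonempty core, then $\vol(Z(S-\bp))$ is the same integer $\kappa(S)$ for all $\bp\in C(S)$. A convex domain forms a $k$-fold tiling with $\mathbb Z^2$ if and only if it is a translate of $Z(S-\bp)$ with $\kappa(S)=k$ and $\bp\in C(S)$. If $\bp$ is interior to $C(S)$, the tile has $2|S|$ edges and determines $S-\bp$ up to sign.

Up to equivalence, only finitely many $S$ satisfy $\kappa(S)=k$. For large $k$, the number of full ones lies between $\exp(c_1k^{1/3})$ and $\exp(c_2k^{1/3})$, where $c_1,c_2$ are positive constants.}

\medskip
One class of tiles will play a special part. Take integers $x_0<\dots<x_n$ and $y_1<\dots<y_n$, and real numbers $\lambda>0$ and $\mu$ with
$$x_{j-1}\le\lambda y_j+\mu\le x_j,\qquad j=1,\dots,n.\eqno(1)$$
We define
$$T(x,y;\lambda,\mu)=Z\bigl((x_0-\mu,\lambda),\,(y_1,1),\,(x_1-\mu,\lambda),\dots,(y_n,1),\,(x_n-\mu,\lambda)\bigr),$$
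$$\omega(x,y)=\sum_{i<j}(x_j-x_i)+\sum_{i<j}(y_j-y_i),\qquad \sigma_n=1^2+2^2+\dots+n^2.$$
The polygon $T$ has $4n+2$ edges, less two for each equality in (1). We have $\omega\ge\binom{n+2}3+\binom{n+1}3=\sigma_n$, with equality exactly when both sequences consist of consecutive integers.

\head{Theorem 2.} {\it Let $k\le14$. A convex domain is a $k$-fold lattice tile if and only if it is a parallelogram, a centrally symmetric hexagon, or an affine image of one of the following.

\smallskip\noindent
{\bf 1.} An octagon $Z\bigl((\ell,0),(\alpha,a),(-\alpha,b),(\alpha-\frac{\Delta}{a+b},c)\bigr)$, where $\ell,a,b,c,\Delta$ are positive integers and
$$\ell(a+b+c)+\Delta=k,\qquad \gcd(a+b,b+c)\mid\Delta,\qquad 0<\alpha<\frac{b\Delta}{(a+b)(b+c)}.$$
{\bf 2.} A centrally symmetric convex decagon of area $k$ in which the doubled areas $t_1,\dots,t_5$ of the quadrilaterals spanned by four consecutive vertices are integers. The sequences which occur are exactly the positive integer solutions of
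$$k^2-k\sum_{i=1}^5t_i+\sum_{i=1}^5t_it_{i+1}=0,\qquad t_i+t_{i+2}<k\quad(\mbox{indices modulo }5),\eqno(2)$$
and each solution gives one two-parameter family.

\smallskip\noindent
{\bf 3.} When $k=14$, a polygon $T(x,y;\lambda,\mu)$ with $x=(0,1,2,3)$ and $y=(1,2,3)$.}

\medskip
The first cases are listed below. Octagons are recorded by $abc$ up to reversal, with $\ell=1$ unless indicated. Decagons are recorded by $t_1\ldots t_5$ up to rotation and reversal.

\begin{center}\small
\begin{tabular}{c|p{6.3cm}|l}
$k$&octagons&decagons\\ \hline
5&111, 112&11122\\
6&112, 122&12122\\
7&111, 112, 121, 113, 122, 114, 123, 132, 213&11134, 11233, 11242, 12213\\
8&112, 122, 212, 114, 123, 132, 213, 142, 214, 223, and 111 with $\ell=2$&12214, 12233, 12242, 22223
\end{tabular}
\end{center}

\head{Remark 1.} The row $k=5$ is the main theorem of \cite{zong5}. The row $k=6$ corrects \cite{zong6}, which lists one family of octagons and two of decagons (the count in \cite{zong56} is the same). The map $(x,y)\mapsto(y-x,y)$ interchanges those two families of decagons. The octagons listed there are, after two misprints of sign are corrected, of type 112. The missing type 122 is represented by
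$$Z\bigl((1,0),(1-s,1),(s,2),(1-s,2)\bigr),\qquad \tfrac12<s<\tfrac23,$$
which tiles six-fold with $\mathbb Z^2$. To see that it is new, note that for consecutive edge vectors $\be_0,\dots,\be_3$ the unordered pair $\{|\det(\be_0,\be_2)|,|\det(\be_1,\be_3)|\}$, divided by the area, is an affine invariant. Here it is $\{\frac13,\frac{1-s}6\}$. For the other three types with $k\le6$ it contains $\frac15$ or $\frac16$.

\medskip
For unbounded $k$, the tiles with many edges also have a closed form.

\head{Theorem 3.} {\it Let $m\ge4$ and $n=\lfloor m/2\rfloor$. Assume that $k\le\sigma_n$, or that $n>10$ and
$$k<\sigma_n+\frac{(n-10)^2}{165}.$$
A convex $2m$-gon is a $k$-fold lattice tile if and only if it is an affine image of some $T(x,y;\lambda,\mu)$, formed with this $n$, such that $\omega(x,y)=k$. In particular, if $k\le\sigma_n$, then $k=\sigma_n$ and one can take $x_j=y_j=j$.}

\medskip
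The order $n^2$ of this range is best possible (Remark 2). The theorem lets us decide which numbers of edges occur at a given multiplicity.

\head{Theorem 4.} {\it Let $n=\lfloor m/2\rfloor\ge10^5$. Some convex $2m$-gon is a $k$-fold lattice tile if and only if
$$k=\sigma_n+i(h-i)+j(h-j)+\sum_{l=1}^n\delta_l\,\frac{l(2n+1-l)}2\eqno(3)$$
with integers $h\in\{n,n+1\}$, $0\le i,j\le h$ and $\delta_l\ge0$. The largest $k$ for which there is no such $2m$-gon is $\sigma_n+n^{3/2}+O(n^{5/4})$.}

\medskip
For every $m\ge4$, all $k\ge\sigma_n+2(n-1)^2$ occur, as the proof shows. Thus Theorem 4 leaves out only finitely many pairs $(m,k)$, and we do not determine these. Outside the ranges of Theorems 2 and 3, Theorem 1 gives the families by a finite search rather than in closed form.

\sect{2. Basic Results}
A convex multiple tile is a centrally symmetric polygon (see \cite{grs,liu}). Let $P_{2m}$ be such a polygon, with edge vectors $\be_1,\dots,\be_{2m}$ in counterclockwise order and $\be_{i+m}=-\be_i$. For $i\le m$, the $i$th edge is carried to the opposite edge by
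$$\bg_i=\sum_{i<j\le m}\be_j-\sum_{j<i}\be_j.$$
Congruences between vectors are taken modulo $\Lambda$.

\head{Lemma 1 (Bolle \cite{boll}, as formulated in \cite{liu}).} {\it $P_{2m}+\Lambda$ is a multiple tiling if and only if, for every $i$, either $\bg_i\in\Lambda$, or $\be_i\in\Lambda$ and the line $\bg_i+\mathbb R\be_i$ meets $\Lambda$.}

\head{Lemma 2.} {\it Let $H$ be a convex lattice polygon containing $G$ lattice points, $I$ of them in its interior.

\noindent{\bf 1} {\rm (Pick).} $2\vol(H)=G+I-2$.

\noindent{\bf 2} {\rm (see \cite{cast}).} If $I=0$, then $H$ lies between two adjacent lattice lines or is a triangle with $G=6$.

\noindent{\bf 3} {\rm (see \cite{cast,poro}).} If $I=1$, then $H$ is a triangle or is equivalent to a polygon in the strip $|y|\le1$.

\noindent{\bf 4} {\rm (Scott \cite{scot}).} If $I\ge1$, then $G\le3I+7$.

\noindent{\bf 5} {\rm (B\'ar\'any and Pach \cite{bapa}).} There are at most $\exp(O(V^{1/3}))$ inequivalent $H$ of area at most $V$.}

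\head{Lemma 3 (Sas \cite{sas}).} {\it Every convex domain $H$ contains eight points whose convex hull has area at least $\frac{2\sqrt2}{\pi}\vol(H)>0.9\,\vol(H)$.}

\medskip
If $H$ is a polygon, the points can be chosen among its vertices, since the area of a convex hull is a convex function of each point.

\head{Lemma 4.} {\it Let $S$ be an odd set of $2n+1$ points. A point $\bp\notin S$ belongs to $C(S)$ if and only if every line through $\bp$ which misses $S$ splits it into $n$ and $n+1$ points. A point $\bp$ is interior to $C(S)$ if and only if $\bp\notin S$ and every line through $\bp$ which meets $S$ has $n$ points on each open side.}

\head{Proof.} The first condition is clearly necessary. It is sufficient because a closed half-plane with $\bp$ on its boundary gains no point of $S$ under a small rotation about $\bp$.

If $\bp$ is interior, each open side of a line through $\bp$ contains a closed half-plane meeting $C(S)$, and hence $n$ points. So no such line contains two points of $S$, and the second condition follows. Conversely, the second condition persists when $\bp$ moves slightly. It implies the first, as one sees by rotating a line until it meets $S$. \done

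\sect{3. Technical Lemmas}
{\bf Lemma 5.} {\it If $\bp\in C(S)$, then $Z(S-\bp)+\Lambda$ is a multiple tiling, whose multiplicity $\kappa(S)$ does not depend on $\bp$.}

\head{Proof.} If $\bp\in S$, all edge vectors are in $\Lambda$ and Lemma 1 applies. Otherwise take a line through $\bo$ containing some $\ba\in S-\bp$. Let $\beta$ be the difference between the numbers of points of $S-\bp$ on its two sides, and $\gamma$ the difference for its two rays. Small rotations in both directions give $|\beta+\gamma|=|\beta-\gamma|=1$, so
$$(\beta,\gamma)=(0,\pm1)\quad\mbox{or}\quad(\pm1,0).\eqno(4)$$
The edges parallel to this line have edge vector $\be\equiv\pm\gamma\ba$ and differ by the translation $\bg\equiv\pm\beta\ba$. Both cases of (4) therefore satisfy Lemma 1. Thus the area is an integer. It is continuous on the convex set $C(S)$, and so it is constant. \done

\medskip
We call $\bq\in C(S)\setminus S$ {\it simple} if no ray from $\bq$ contains two points of $S$. A line through $\bq$ containing two points of $S$ is then called {\it double}. The alternation of residues in the next proof was observed by Liu \cite{liu}.

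\head{Lemma 6.} {\it If $P_{2m}+\Lambda$ is a multiple tiling, then $P_{2m}$ is a translate of some $Z(S-\bp)$ with $\bp\in C(S)$, and $C(S)$ contains a simple point with exactly $r=|S|-m$ double lines.}

\head{Proof.} Put $\bw_i=\sum_{i\le j\le m}\be_j-\sum_{j<i}\be_j$ and $\bw=\bw_1$. Then $\bw_i=\bg_i+\be_i$ and $\bw_{i+1}=\bg_i-\be_i$. If $\bg_i\in\Lambda$, we get $\be_i\equiv\bw_i\equiv-\bw_{i+1}$. Otherwise Lemma 1 shows that $\be_i\in\Lambda$, that $\bw_{i+1}\equiv\bw_i$, and that $\mathbb R\be_i$ meets both cosets $\pm\bw_i+\Lambda$. In particular, $\bw_i\equiv\pm\bw$ for all $i$.

\smallskip\noindent
{\bf Case 1.} $\bw\notin\Lambda$. Let $j_1<\dots<j_\nu$ be the indices $j\le m$ with $\be_j\notin\Lambda$. They are exactly those with $\bg_j\in\Lambda$, so
$$\be_{j_s}\equiv(-1)^{s-1}\bw.\eqno(5)$$
Since $\sum_{j\le m}\be_j=\bw\not\equiv\bo$, the number $\nu$ is odd. For each of the other $r=m-\nu$ indices $i$, choose a point $\ba_i\equiv\bw$ in the open segment $(\bo,\be_i)$. Let $A\subset\bw+\Lambda$ consist of the vectors $(-1)^{s-1}\be_{j_s}$ and the pairs $\ba_i$, $\ba_i-\be_i$. Then $|A|=m+r$, and $Z(A)$ is a translate of $P_{2m}$.

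A linear function which does not vanish on $A$ changes sign at most once along $\be_1,\dots,\be_m$. Hence its signs at the vectors $(-1)^{s-1}\be_{j_s}$ sum to $\pm1$, while its signs on each pair cancel. By Lemma 4, $\bp=-\bw$ is a simple point of the core of $S=A-\bw$, with $r$ double lines.

\smallskip\noindent
{\bf Case 2.} $\bw\in\Lambda$. Then all $\be_i\in\Lambda$, and we take $\bp=\bo$. If $m$ is odd, the same count applies to $S=\{(-1)^{i-1}\be_i:i\le m\}$. If $m$ is even, take $S=\{(-1)^{i-1}\be_i:i<m\}\cup\{\bo,\be_m\}$. For small $\epsilon>0$ the count shows that $\epsilon\be_m$ is a simple point with one double line. As $C(S)$ is closed, it contains $\bo$. \done

\head{Lemma 7.} {\it Let $n\ge2$, and let $S(x,y)$ consist of the points $(x_j,1)$ and $(-y_j,0)$. For $\lambda>0$, the point $\bp=(\mu,1)/(1+\lambda)$ lies in its core if and only if $(1)$ holds. In that case $Z(S(x,y)-\bp)$ is an affine image of $T(x,y;\lambda,\mu)$, and $\kappa(S(x,y))=\omega(x,y)$. Any other point of the core gives at most six edges.}

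\head{Proof.} A non-horizontal line through $\bp$ joins $(-\eta,0)$ to $(\xi,1)$, where $\xi=\lambda\eta+\mu$. The condition of Lemma 4 says that
$$\#\{j:x_j<\xi\}-\#\{j:\lambda y_j+\mu<\xi\}\in\{0,1\}$$
for all but finitely many $\xi$, and this is (1). The map $(X,Y)\mapsto(X-\mu Y,(1+\lambda)Y)$ takes the vectors of $S(x,y)-\bp$ to $(x_j-\mu,\lambda)$ and $-(y_j,1)$. Write $\omega=\omega_x+\omega_y$ for the two sums defining $\omega$. By (1),
$$\sum_{i,j}|x_i-\lambda y_j-\mu|=\sum_i(2i-n)x_i+\sum_j(2j-n-1)(\lambda y_j+\mu)=\omega_x+\lambda\omega_y.$$
Hence $\vol(T)=\lambda\omega_x+\omega_y+(\omega_x+\lambda\omega_y)=(1+\lambda)\omega$, and $\kappa=\omega$.

Any other point of the core lies on one of the two rows. Tilting that row about the point shows that both of its closed half-lines contain $n$ points. So $n=2$ and the point is $(x_1,1)$, which gives at most six edges. \done

\medskip
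Suppose in particular that $\lambda=1$ and that the successive differences of $x_0,y_1+\mu,x_1,\dots,x_n$ are $\delta_l+\frac12$, where $\delta_1,\dots,\delta_{2n}$ are arbitrary nonnegative integers. Then $2\omega=\vol(T)=\sum l(2n+1-l)(\delta_l+\frac12)$, that is,
$$\omega=\sigma_n+\sum_{l=1}^{2n}\delta_l\,\frac{l(2n+1-l)}2.\eqno(6)$$

The next lemma turns $\kappa(S)$ into a count.

\head{Lemma 8.} {\it Let $\Gamma$ be a finite directed graph with vertices in $\Lambda-\bq$, in which each vertex has equal in-degree and out-degree and each arc $(\ba,\bb)$ has $\det(\ba,\bb)\ge0$. For almost every $\bz$, the number of solutions $(\ba,\bb;\bc)$ of
$$(\ba,\bb)\in\Gamma,\qquad\bc\in\Lambda-\bq,\qquad\bz\in\bc+Z(\ba,\bb)\eqno(7)$$
equals $\sum_{\Gamma}\det(\ba,\bb)$.}

\head{Proof.} The number of solutions is a $\Lambda$-periodic function of $\bz$ with the stated mean. Its Fourier coefficient at $\bff\in\mathbb Z^2\setminus\{\bo\}$ is a multiple of
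$$\sum_\Gamma\det(\ba,\bb)\,\psi(\bff\cdot\ba)\,\psi(\bff\cdot\bb),\qquad\psi(s)=\int_0^1e^{-2\pi isu}\,du.$$
If $\bff\cdot\bq\in\mathbb Z$, every term vanishes, because $\psi$ vanishes at the nonzero integers and $\bff$ is not orthogonal to two independent vectors. Otherwise $\psi(\bff\cdot\ba)=\rho/(\bff\cdot\ba)$ with $\rho$ independent of $\ba$. Choose $\bff'$ with $\det(\bff,\bff')=1$. The sum becomes
$$\rho^2\sum_\Gamma\left(\frac{\bff'\cdot\bb}{\bff\cdot\bb}-\frac{\bff'\cdot\ba}{\bff\cdot\ba}\right),$$
which is zero by the condition on the degrees. \done

\medskip
We combine this with the classical count of cyclic triples in a tournament \cite{kesm}; compare \cite{bofu} for triangles containing a point.

\head{Lemma 9.} {\it Let $|S|=2n+1$, and let $\bq\in C(S)$ be simple with $r$ double lines. Then $\kappa(S)\ge\sigma_n-r$. If $r\le2$ or $r=n$, then $S$ is full. Every full set satisfies $\kappa(S)\ge\sigma_n$.}

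\head{Proof.} On $A=S-\bq$ draw an arc $(\ba,\bb)$ whenever $\det(\ba,\bb)>0$. By (4), a line through $\bo$ containing one point of $A$ has $n$ points on each side. A double line has $n$ points on one side, called {\it heavy}, and $n-1$ on the other. Name its two points $\ba,\bb$ so that $\det(\ba,\cdot)<0$ on the heavy side, and add the arc $(\ba,\bb)$. We obtain a tournament $\Gamma$ with all out-degrees equal to $n$. By Lemma 8, (7) has $\kappa(S)$ solutions for a generic $\bz$, which we choose close to $\bo$. The number of cyclic triples in $\Gamma$ is
$$\binom{2n+1}3-(2n+1)\binom n2=\sigma_n.$$

Suppose that a triangle with vertices in $A$ contains both $\bo$ and $\bz$. Write $\bz$ as a convex combination of the vertices, and add a multiple of the convex combination representing $\bo$ until the largest coefficient equals one. This gives a solution of (7) formed by the three vertices.

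Each double pair lies in exactly $n$ cyclic triples. The other $\sigma_n-nr$ cyclic triples span triangles with $\bo$ in the interior, and these contain $\bz$. Each double pair also spans at least $n-1$ triangles containing $\bo$ and $\bz$, with the third vertex on the side of $\bz$. Hence $\kappa(S)\ge\sigma_n-r$.

If $r\le2$, some vector $\bd$ is on the heavy side of every double line. If $r=n$, the one unpaired point of $A$ is such a vector. For small $\epsilon>0$ all arcs then satisfy $\det(\ba-\epsilon\bd,\bb-\epsilon\bd)>0$, so $\bq+\epsilon\bd$ is interior to $C(S)$ by Lemma 4. Finally, an interior point of a core is simple with $r=0$. \done

\medskip
For the next two lemmas let $S$ be full and $N=|S|=2n+1$. Choose $\bq$ in the interior of $C(S)$, on no line through two lattice points. Choose $\bz$ as above, so that Lemma 8 also holds for all cycles of $\Gamma$. For each cyclic triple select one solution of (7) formed by its vertices, and call it {\it regular}. The other $\kappa(S)-\sigma_n$ solutions are {\it extra}. We identify $S$ with $A$ by translation.

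Let $H$ be a convex polygon containing $\bq$, with vertices in $S$. Its counterclockwise edges form a cycle of $\Gamma$, and by Lemma 8 they carry $2\vol(H)$ solutions. Each $\bc\in A$ forms a cyclic triple with exactly one edge $(\ba,\bb)$, namely the edge met by the ray opposite to $\bc$. Call $\bc$ {\it unused} if $(\ba,\bb;\bc)$ is not a regular solution, and let $u(H)$ be the number of unused points. Then
$$2\vol(H)=N-u(H)+\#\{\mbox{extra solutions on the edges of }H\}.\eqno(8)$$

\head{Lemma 10.} {\it If $S$ is full, $n\ge2$ and $\kappa(S)=\sigma_n$, then $S$ lies on two adjacent lattice lines.}

\head{Proof.} There are no extra solutions. An {\it ear} of $H$ is the triangle spanned by three consecutive vertices $\ba,\bb,\bc$. If it contains $\bq$, then $\ba$ or $\bc$ is unused, since only one of $(\ba,\bb;\bc)$ and $(\bb,\bc;\ba)$ can be regular. Thus each diagonal of a quadrilateral has an unused end, and a triangle has two unused vertices. By (8),
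$$2\vol(H)\le N-2\quad\mbox{if $H$ has at most four vertices.}\eqno(9)$$

Now let $H=\conv(S)$. Pick's formula gives $2\vol(H)=G+I-2\ge N+I-2$. If (9) applies, then $I=0$ and $G=N$ is odd, so Lemma 2.2 finishes the proof.

Suppose that $H$ has at least five vertices. Then $I\in\{1,2\}$ by (8) and Lemma 2.2, and we may assume that $H$ lies in $|y|\le1$. For $I=1$ this is Lemma 2.3. For $I=2$, place the interior points at $(0,0)$ and $(1,0)$; with a vertex of height $|y|\ge2$ they would span a triangle containing a third interior lattice point of $H$.

After a reflection, $\bq$ has positive height, so the top row contains at least $n$ points of $S$. Let $L\ge n-1$ and $L'\ge0$ be the lengths of the top and bottom faces of $H$. Then $H$ consists of their convex hull and of one or two ears with apex on $y=0$; there are two if $L'=0$. If $F$ is the total doubled area of these ears, then
$$2L+2L'+F=2\vol(H)\le2n+1,\qquad 2L'+F\ge2.$$
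Hence $L=n-1$, and two cases remain.

\smallskip\noindent
{\bf Case 1.} $2L'+F=3$. Then $u(H)=0$, so no ear contains $\bq$. Moreover $H$ is a pentagon with an ear of doubled area one. Cutting off this ear leaves a quadrilateral which contradicts (9).

\smallskip\noindent
{\bf Case 2.} $2L'+F=2$. Then $L'=0$, both ears have doubled area one, and $I=1$ by Pick's formula. The chord $y=0$ has lattice ends and length $L/2+1=I+1$. Therefore $L=2$, $n=3$, and we may take the vertices to be $(\pm1,1)$, $(\pm1,0)$, $(0,-1)$. As $\bq$ is not on the line $x=0$, a vertical half-plane containing $\bq$ contains at most two points of $S$. This contradicts $\bq\in C(S)$. \done

\head{Lemma 11.} {\it If $S$ is full, $n>10$, and $S$ does not lie on two adjacent lattice lines, then $\kappa(S)\ge\sigma_n+(n-10)^2/165$.}

\head{Proof.} Put $K=0.2N-3.9>0.4(n-10)$. For the integers $0\le j<K/13.2$ we construct convex polygons $H_j$ containing $\bq$, each with at most eleven vertices, all in $S$.

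Let $U$ be the set of vertices of $H_0,\dots,H_{j-1}$. Then $|U|\le11j<N/6$. So $S\setminus U$ has at least $n+2$ points, and its convex hull contains $\bq$; in particular it is not collinear. If $S\setminus U$ lies on two adjacent lattice lines, form $S'$ by adding a point of $S$ off these lines. Otherwise put $S'=S\setminus U$. In both cases $S'$ does not lie on two adjacent lattice lines, since two pairs of parallel lines of different directions have only four common points. By parts 1, 2 and 4 of Lemma 2,
$$2\vol(\conv(S'))\ge\frac{4(N-11j)-13}3.$$
Choose eight vertices of $\conv(S')$ by Lemma 3, and three whose triangle contains $\bq$. Let $H_j$ be their convex hull. Then $2\vol(H_j)\ge1.2(N-11j)-3.9$, so by (8) its edges carry at least $K-13.2j$ extra solutions.

At most one vertex of $H_j$ is in $U$, so $H_j$ shares no edge with an earlier polygon. Therefore
$$\kappa(S)-\sigma_n\ge\sum_j(K-13.2j)\ge\frac{K^2}{26.4}\ge\frac{(n-10)^2}{165}.$$
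This proves the lemma. \done

\head{Lemma 12.} {\it For every $k$, the decagons in Theorem 2.2 are $k$-fold lattice tiles, and their sequences $(t_i)$ are as described there.}

\head{Proof.} Put $\bd_i=\be_i+\be_{i+1}$, so that $t_i=\det(\bd_{i-1},\bd_i)$ and
$$\bd_5=\bd_4-\bd_3+\bd_2-\bd_1,\qquad \bd_{i+5}=-\bd_i.\eqno(10)$$
Write $D_{ij}=\det(\bd_i,\bd_j)$. Expansion shows that the area $k$ is $D_{12}+D_{14}+D_{34}$. By cyclic symmetry, $D_{i,i+3}=k-t_{i+1}-t_{i+3}$, and this is positive by convexity. Thus
$$\begin{array}{lll}D_{12}=t_2,&D_{23}=t_3,&D_{34}=t_4,\\ D_{13}=k-t_1-t_4,&D_{24}=k-t_2-t_5,&D_{14}=k-t_2-t_4.\end{array}\eqno(11)$$
The Pl\"ucker relation $D_{13}D_{24}=D_{12}D_{34}+D_{23}D_{14}$ is the equation in (2), which has the form of Gauss's pentagon formula. If the $t_i$ are integers, so are all $D_{ij}$. The $\bd_i$ then generate a lattice of integer determinant, which lies in a lattice of determinant one. Since $\bg_i=\bd_{i+1}+\bd_{i+3}$, Lemma 1 gives a $k$-fold tiling.

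Conversely, take a positive solution of (2). By the Pl\"ucker relation, (10) and (11) define vectors $\bd_i$, uniquely up to $SL_2(\mathbb R)$. They satisfy $D_{45}=t_5$ and $D_{15}=D_{56}=t_1$, so $\bd_1,\dots,\bd_6$ turn counterclockwise through the angle $\pi$. Choose $\be_1$ freely and put $\be_{i+1}=\bd_i-\be_i$; then $\be_6=-\be_1$. We get a convex decagon exactly when
$$\det(\be_i,\be_{i+1})=\det(\be_i,\bd_i)>0,\qquad i=1,\dots,5,$$
for then the $\be_i$ interlace with the $\bd_i$. These conditions define five open half-planes for $\be_1$. By Helly's theorem and cyclic symmetry, they have a common point if those with indices $\{1,2,3\}$ do and those with indices $\{1,3,5\}$ do. For the first triple, take $\be_2$ near $\frac12\bd_2$ with $\det(\be_2,\bd_2)>0$. For the second, $\bd_1,\bd_3,\bd_5$ lie in an open half-plane, so we can take $\be_1$ far away in a suitable direction. Hence $\be_1$ ranges over a nonempty open convex set. \done

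\sect{4. Proofs of the Theorems}
{\bf Proof of Theorem 1.} Lemmas 5 and 6 give the characterization. Let $\bp$ be interior to $C(S)$. By Lemma 4, a line rotating about $\bp$ meets the points of $S$ one at a time, on its two rays alternately. So the tile has $2|S|$ edges, and $S-\bp$ consists of every second edge vector.

Since $\conv(S)-\bp\subseteq Z(S-\bp)$, we have $\vol(\conv(S))\le\kappa(S)$ for every $S$ with nonempty core. Finiteness follows from Lemma 2.5.

For a full set and an interior point $\bp$, the vectors $\pm\bg_i$ lie in $\Lambda$ by the proof of Lemma 5. They are the doubled midpoints of the edges of the centered tile, so they are the vertices of a convex lattice polygon of area at most $4k$. Its edge vectors $\be_i+\be_{i+1}$ determine $S$ up to translation and sign. Lemma 2.5 gives the upper bound.

For the lower bound, take $n=\lfloor k^{1/3}\rfloor$ in (6). Put $\delta_l=0$ for $l>n$ and choose $\delta_3,\dots,\delta_n\in\{0,1\}$ freely. These terms contribute at most $\sigma_n$, and $k-2\sigma_n>2n^2$ for large $k$. The coefficients $n$ and $2n-1$ of $\delta_1$ and $\delta_2$ are coprime, so we can arrange $\omega=k$. The resulting sets $S(x,y)$ are full. An equivalence between two of them preserves the rows, and hence the sequence of gaps $1+\delta_l+\delta_{l+1}$ up to reversal. This gives at least $2^{n-3}$ classes. \done

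\head{Proof of Theorem 2.} Parallelograms and centrally symmetric hexagons are $k$-fold lattice tiles for all $k$, as one sees by refining a tiling lattice. The polygons in parts 2 and 3 are tiles by Lemmas 12 and 7.

In part 1, call the four vectors $\be_0,\dots,\be_3$. The bounds on $\alpha$ say exactly that they are in counterclockwise order, and the area is $\ell(a+b+c)+\Delta$. Choose integers $u,v$ with $u(b+c)-v(a+b)=\Delta$. A horizontal shear takes $\be_1+\be_2$ to $(u,a+b)$ and $\be_2+\be_3$ to $(v,b+c)$. The translations between opposite non-horizontal edges are integer combinations of these two vectors and $\be_0$, while the horizontal edges are at integer distance. So Lemma 1 applies.

Conversely, let $P_{2m}+\Lambda$ be a $k$-fold tiling with $m\ge4$ and $k\le14$. Take $S$ from Lemma 6, with $|S|=2n+1=m+r$. Since $r\le n$, Lemma 9 gives $k\ge\sigma_n-n$, so $n$ is $2$ or $3$.

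\smallskip\noindent
{\bf Case 1.} $n=3$. By Lemma 9, $S$ is full and $k=14=\sigma_3$. By Lemma 10, $S$ is equivalent to some $S(x,y)$. Lemma 7 gives $\omega=\sigma_3$, and we obtain part 3.

\smallskip\noindent
{\bf Case 2.} $n=2$, $m=5$, $r=0$. Either all $\be_i$ are in $\Lambda$, or (5) holds with $\nu=5$. In both cases $\be_i+\be_{i+1}\in\Lambda$ for all $i$. So the $t_i$ are integers, and we obtain part 2.

\smallskip\noindent
{\bf Case 3.} $n=2$, $m=4$, $r=1$. Either one or all of $\be_1,\dots,\be_4$ are in $\Lambda$. Number them so that $\be_4\in\Lambda$. By the proof of Lemma 6, $\be_1+\be_2$ and $\be_2+\be_3$ are in $\Lambda$, and $\be_1+\mathbb R\be_4$ meets $\Lambda$. Apply a map in $SL_2(\mathbb Z)$ so that $-\be_4=(\ell,0)$ with $\ell>0$. Then $\be_1,\be_2,\be_3$ have positive integer heights $a,b,c$, and $\Delta=\det(\be_1+\be_2,\be_2+\be_3)$ is a positive multiple of $\gcd(a+b,b+c)$. The shear making $\be_1+\be_2$ vertical gives part 1. \done

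\head{Proof of Theorem 3.} Sufficiency follows from Lemmas 5 and 7. For necessity, take $S$ from Lemma 6, with $|S|=2n'+1=m+r$. If $r\ge2$, then $n'\ge n+1$, and Lemma 9 gives $k\ge\sigma_{n'}-n'\ge\sigma_n+n(n+1)$, contrary to the hypothesis. So $r\le1$, $n'=n$, $S$ is full and $k\ge\sigma_n$. By Lemma 10 or Lemma 11, $S$ lies on two adjacent lattice lines. These contain $n+1$ and $n$ points by Lemma 4, and Lemma 7 completes the proof. \done

\head{Remark 2.} Let $n\ge3$, $x_j=y_j=j$ and $\bp=(-\frac14,\frac12)$. Replace the point $(n,1)$ of $S(x,y)$ by $(3n+1,2)$. The order of the directions from $\bp$ is unchanged, so we get a $(4n+2)$-gon of multiplicity $\sigma_n+O(n^2)$. Its alternate edge vectors do not lie on two parallel lines, so it is not an affine image of a polygon $T$ formed with this $n$.

\head{Proof of Theorem 4.} Call $E$ {\it attained} if some $x,y$ with $\omega=\sigma_n+E$ satisfy (1) strictly. Then there is a $(4n+2)$-gon of multiplicity $\sigma_n+E$. There is also a $4n$-gon: make $\lambda$ irrational and increase $\mu$ until an equality appears in (1), necessarily only one. Conversely, if a $2m$-gon has multiplicity $\sigma_n+E$ with
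$$E<E_0=(n-10)^2/165,$$
then $E$ is attained, because the set $S$ in the proof of Theorem 3 is full.

We treat $x$ and $y$ symmetrically. Let $v_1<\dots<v_h$ be one of the two sequences, so that $h\in\{n,n+1\}$, and let $(u_l)$ be the other. The strict form of (1) says that
$$v_l<\phi(u_l)<v_{l+1}\eqno(12)$$
for some increasing affine function $\phi$. Here $l$ runs over $0,\dots,h$ if $h=n$ and over $1,\dots,h-1$ if $h=n+1$, and inequalities with a missing term are omitted. Call $(u,v)$ {\it basic} if (12) holds with $\phi(u)=u-\frac12$. By (6), for either $h$, the values of $\omega$ on basic pairs are the numbers (3) with $i=j=0$. Using only $\delta_1$ and $\delta_2$, we see that every $E\ge2(n-1)^2$ is attained, for any $n\ge2$.

Adding one to all $v_l$ with $l>i$ increases $\omega$ by $i(h-i)$, and similarly for $u$. So enlarging any gap by one costs at least $n-1$. Hence, when $E<E_0$, each sequence lies in an interval of length $1.1n$.

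\smallskip\noindent
{\bf Step 1.} {\it An attained $E<E_0$ satisfies $(3)$.} Choose the roles of $u$ and $v$ so that $\phi$ has slope $\lambda\ge1$. The integers $c_l=\lceil\phi(u_l)-u_l\rceil$ are nondecreasing, and (12) gives
$$v_l\le u_l-1+c_l,\qquad u_l+c_l\le v_{l+1}.$$
If $h=n+1$, put $c_0=c_1$ and $c_h=c_{h-1}$. For $1\le l\le h$, the intervals $[c_{l-1},c_l]$ and $[v_l-u_l+1,v_l-u_{l-1}]$ have a common integer $c'_l$, where an end involving a missing term is taken to be infinite. The pair $(u,v-c')$ is basic, and
$$\omega(u,v)=\omega(u,v-c')+\sum_{l=1}^{h-1}(c'_{l+1}-c'_l)\,l(h-l).$$
It remains to show that $c'_h-c'_1\le2$. For $h/20\le l\le19h/20$ we have $l(h-l)>E_0$, so $c'_l=c_l=c'_{l+1}$. Thus $c_l$ is constant while $u_l$ varies by at least $0.8n$. Hence $0.8n(\lambda-1)<1$, and
$$c'_h-c'_1\le c_h-c_0<1+1.1n(\lambda-1)<3.$$

\noindent
{\bf Step 2.} {\it If $(3)$ holds with $j=0$, or with $k-\sigma_n<E_0$, then $k-\sigma_n$ is attained.} Start from a basic pair realizing the sum over $l$ in (3). If only the term $i(h-i)$ is nonzero, add one to all $v_l$ with $l>i$. Then (12) holds with $\phi(u)=u+\epsilon(u-u_i)$ for small $\epsilon>0$.

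If both terms are nonzero and $k-\sigma_n<E_0$, the symmetry $i\leftrightarrow h-i$ lets us assume that $i<h/20$ and $j>19h/20$. Add one to $v_l$ for $i<l\le j$, and two for $l>j$. The function $\theta(u)=(u-u_i)/(u_j-u_i)$ has its value at $u_l$ in $(-1,0)$, $(0,1)$ or $(1,2)$, according as $l<i$, $i<l<j$ or $l>j$. So (12) holds with $\phi(u)=u+\theta(u)$.

\smallskip\noindent
{\bf Step 3.} {\it Every $E\ge E_1=n(\sqrt n+6n^{1/4}+3)$ satisfies $(3)$ with $j=0$.} Write $E=Jn-Q$ with $0\le Q<n$, and put $i=\lfloor\sqrt Q\rfloor$. By Gauss's theorem on triangular numbers,
$$Q-i^2=\binom{l_1}2+\binom{l_2}2+\binom{l_3}2,$$
where $1\le l_s\le1+2n^{1/4}$ because $Q-i^2\le2\sqrt n$. Hence
$$E=i(n-i)+\sum_{s=1}^3\frac{l_s(2n+1-l_s)}2+(J-i-l_1-l_2-l_3)\,n,$$
and the last coefficient is nonnegative. Since $E_1<E_0$ for $n\ge10^5$, Steps 1--3 prove the criterion (3).

\smallskip\noindent
{\bf Step 4.} {\it For $J=\lfloor\sqrt{n-2}\rfloor$, the number $E=(J-1)n+1$ does not satisfy $(3)$.} Each of the numbers $i(h-i)$ and $l(2n+1-l)/2$ in (3) can be written as $sn-Q$, with integers $s\ge0$ and $0\le Q\le s^2$, so that its value is at least $sn/2$. By summing, a representation would give $E=J'n-Q$ with $0\le Q\le J'^2$ and $J\le J'<2J$. Put $s=J'-J$. Then
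$$(s+1)n-1=Q\le J^2+3Js\le n-2+sn,$$
which is impossible. So the largest missing multiplicity lies between $\sigma_n+(J-1)n+1$ and $\sigma_n+E_1$, and the theorem follows. \done

\begin{thebibliography}{99}
\bibitem{bapa} I. B\'ar\'any and J. Pach, On the number of convex lattice polygons, {\it Combin. Probab. Comput.} {\bf 1} (1992), 295--302.
\bibitem{boll} U. Bolle, On multiple tiles in $E^2$, {\it Intuitive Geometry}, Colloq. Math. Soc. J. Bolyai {\bf 63}, North-Holland, 1994, 39--43.
\bibitem{bofu} E. Boros and Z. F\"uredi, The number of triangles covering the center of an $n$-set, {\it Geom. Dedicata} {\bf 17} (1984), 69--77.
\bibitem{cast} W. Castryck, Moving out the edges of a lattice polygon, {\it Discrete Comput. Geom.} {\bf 47} (2012), 496--518.
\bibitem{fedo} E. S. Fedorov, Elements of the study of figures, {\it Zap. Mineral. Imper. S. Petersburgskogo Ob\v{s}\v{c}.} {\bf 21} (1885), 1--279.
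\bibitem{grs} N. Gravin, S. Robins and D. Shiryaev, Translational tilings by a polytope, with multiplicity, {\it Combinatorica} {\bf 32} (2012), 629--649.
\bibitem{kesm} M. G. Kendall and B. Babington Smith, On the method of paired comparisons, {\it Biometrika} {\bf 31} (1940), 324--345.
\bibitem{kolo} M. N. Kolountzakis, On the structure of multiple translational tilings by polygonal regions, {\it Discrete Comput. Geom.} {\bf 23} (2000), 537--553.
\bibitem{lewe} S. Leli\`evre and B. Weiss, Translation surfaces with no convex presentation, arXiv:1306.3606.
\bibitem{liu} B. Liu, Periodic structure of translational multi-tilings in the plane, arXiv:1809.03440.
\bibitem{poro} B. Poonen and F. Rodriguez-Villegas, Lattice polygons and the number 12, {\it Amer. Math. Monthly} {\bf 107} (2000), 238--250.
\bibitem{sas} E. Sas, \"Uber eine Extremumeigenschaft der Ellipsen, {\it Compositio Math.} {\bf 6} (1939), 468--470.
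\bibitem{scot} P. R. Scott, On convex lattice polygons, {\it Bull. Austral. Math. Soc.} {\bf 15} (1976), 395--399.
\bibitem{yang} Q. Yang, On multiple translative tiling in the plane, arXiv:1809.04272.
\bibitem{yz1} Q. Yang and C. Zong, Multiple lattice tilings in Euclidean spaces, arXiv:1710.05506.
\bibitem{yz2} Q. Yang and C. Zong, Multiple translative tilings in Euclidean spaces, arXiv:1711.02514.
\bibitem{yz3} Q. Yang and C. Zong, Characterization of the two-dimensional five-fold translative tiles, arXiv:1712.09732.
\bibitem{zong5} C. Zong, Characterization of the two-dimensional five-fold lattice tiles, arXiv:1712.01122.
\bibitem{zong6} C. Zong, Characterization of the two-dimensional six-fold lattice tiles, arXiv:1904.06911.
\bibitem{zong56} C. Zong, Characterization of the two-dimensional fivefold and sixfold lattice tiles, {\it J. Math. Soc. Japan}.
\end{thebibliography}

\end{document}
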